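\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\id}{{\rm id}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{The specific heat maximum of an interacting Bose gas in a harmonic oscillator trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum of the specific heat is often used to define the condensation temperature of a trapped Bose gas. We determine rigorously its height and position for $N$ bosons with a repulsive pair interaction of strength $\kappa N^{-5/6}$, for any $\kappa>0$ and large $N$. There is a sharp threshold $\kappa_c$. Below it the maximum coincides with the onset of condensation to a relative accuracy $o(N^{-1/6})$. Above it the maximum moves into the condensed phase by a relative amount of order $N^{-1/6}$, which exceeds both the finite-size shift and the interaction shift of the transition. The threshold and the shape of the peak are given in terms of the zero temperature Hartree chemical potential.
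\end{abstract}
\newpage

Calorimetry has been used to study Bose-Einstein condensation (BEC) in trapped alkali gases \cite{Ensher} almost since the first experiments \cite{expts}. A finite gas has no sharp transition, so some criterion is needed to assign it a condensation temperature. Kirsten and Toms \cite{KT} proposed the maximum of the specific heat, located it numerically for the ideal gas, and suggested that interactions would have little effect on it. The purpose of this paper is to locate the maximum analytically in an interacting gas, starting from the many-body Hamiltonian, and to find the coupling at which it ceases to mark the onset of BEC.

The ideal gas is now well understood. Its relative finite-size shift, of order $N^{-1/3}$, was found in Refs.~\cite{shift}, and its critical region is described in Ref.~\cite{TKK}. Noronha \cite{Noronha} carried the shift to third order and raised the question of its interplay with interactions. For interacting gases, Giorgini, Pitaevskii and Stringari \cite{GPS} found in a self-consistent mean-field approximation that repulsion lowers the transition temperature and rounds off the peak. A recent approximate treatment at finite $N$ is Ref.~\cite{SPG}.

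Rigorous work on trapped gases has given the free energy and condensate fraction in the Gross-Pitaevskii limit \cite{DSY}, and the validity of Hartree theory and the shift of the transition in a semiclassical limit \cite{DS}. The closest result to ours is that of Deuchert, Nam and Napi\'orkowski \cite{DNN}, who determined the Gibbs state and the condensate distribution of the homogeneous mean-field gas. None of these works locates the specific heat maximum. To do so one needs the energy variance to a relative accuracy $o(N^{-1/6})$ near the transition, together with upper bounds at every other temperature.

We use units in which $\hbar$, Boltzmann's constant, the mass and $\omega_1\omega_2\omega_3$ equal 1. The one-particle Hamiltonian is $h=-\frac12\nabla^2+\frac12\sum_i(\omega_i^2x_i^2-\omega_i)$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. The pair potential is $gv(x-y)$, where
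\begin{equation}
g=\kappa N^{-5/6}.
\end{equation}
Here $v\not\equiv0$ is continuous, even, integrable and non-negative, and has a non-negative Fourier transform. A Gaussian is an example. We keep $v$, $\kappa>0$ and the $\omega_i$ fixed as $N\to\infty$, so the coupling is stronger than the usual mean-field value $1/N$ by a factor $N^{1/6}$.

For signed measures put $(f,f_1)=\iint v(x-y)f(dx)f_1(dy)$ and $\|f\|_v^2=(f,f)$, and let ${\cal H}$ be the resulting real Hilbert space. Since $v*f(x)=(f,\delta_x)$, we have $|v*f|\le v(0)^{1/2}\|f\|_v$, and $\sum_j(v*f_j)^2=v(0)$ for an orthonormal basis $f_j$. Writing $\hat\rho=\sum_i\delta_{x_i}$ and $d\Gamma(B)=\sum_iB_i$, the Hamiltonian is
\begin{equation}
H=d\Gamma(h)+\tfrac12g\|\hat\rho\|_v^2 .
\end{equation}
The self-interaction included here is proportional to the number operator $\hat N$ and does not affect the specific heat. As in Ref.~\cite{KT} we use the grand canonical ensemble, with $K=H-\mu\hat N$, $\beta=1/T$ and $q=\ln\Tr e^{-\beta K}$. The specific heat is $d\av H/dT$ at fixed $\av{\hat N}=N$:
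\begin{equation}
C=\beta^2\left[\Var K-\frac{\Cov(K,\hat N)^2}{\Var\hat N}\right]=\min_\lambda\Var(\beta H-\lambda\hat N).\label{C}
\end{equation}
The condensate number $N_0$ is the largest eigenvalue of the one-particle density matrix $\gamma_1$.

Our results involve the zero temperature Hartree problem. For $m\ge0$, let $\phi_m>0$ be the normalized ground state of $h+mv*\phi_m^2$. Let $\mu_H(m)$ be its eigenvalue and $G_m$ the reduced resolvent. The solution exists and is unique, because $f=m\phi_m^2$ is the stationary point of the strongly convex function $\frac12\|f\|_v^2-m\inf{\rm spec}(h+v*f)$. Define a positive trace class operator $\chi_m$ on ${\cal H}$ by
\[
(f,\chi_mf)=2\av{(v*f)\phi_m|G_m|(v*f)\phi_m}.
\]
By perturbation theory, $-\chi_m$ is the derivative of the ground state density with respect to $f$. The implicit function theorem then shows that $\mu_H$ is smooth, with
\begin{equation}
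\mu_H'(m)=(\phi_m^2,(1+m\chi_m)^{-1}\phi_m^2)>0,\qquad
\mu_H''(0)=-3(\phi_0^2,\chi_0\phi_0^2)<0.\label{muH}
\end{equation}
The last inequality is strict because $v*\phi_0^2$ is not constant. We set
\[
T_0=\Big(\frac N{\zeta(3)}\Big)^{1/3},\quad s=N^{1/6}\Big(1-\frac{T^3}{T_0^3}\Big),\quad
c_*=\frac{12\zeta(4)}{\zeta(3)},\quad b=\frac{9\zeta(3)^{1/3}}{c_*},
\]
and
\begin{equation}
F(s)=s+b\kappa\,\mu_H'(\kappa s),\qquad
\frac1{\kappa_c^2}=b\sup_{m>0}\frac{\mu_H'(0)-\mu_H'(m)}m .\label{F}
\end{equation}
It follows from (\ref{muH}) that $0<\kappa_c\le|b\mu_H''(0)|^{-1/2}$. We will prove the following statements as $N\to\infty$.

(A) Condensation sets in at $s=0$. Uniformly for $s$ bounded above, $N_0=\max(s,0)N^{5/6}+O(N^{2/3})$.

(B) Uniformly for $s$ in compact subsets of $(0,\infty)$,
\begin{equation}
C=c_*N-c_*F(s)N^{5/6}+o(N^{5/6}).\label{main}
\end{equation}

(C) The maximum of $C$ over all $T>0$ is attained, and equals $c_*N-c_*N^{5/6}\min_{s\ge0}F(s)+o(N^{5/6})$. The values of $s$ at which it is attained stay bounded, and all their limit points minimize $F$ on $[0,\infty)$.

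(D) Let $T_{\max}$ be any maximizing temperature. If $\kappa<\kappa_c$, then $1-T_{\max}/T_0=o(N^{-1/6})$, and $N_0=o(N^{5/6})$ there. If $\kappa>\kappa_c$, then $N^{1/6}(1-T_{\max}/T_0)$ and $N^{-5/6}N_0$ both stay between two positive constants.

(E) For every $\kappa$, the steep side of the peak stays at the transition. Let $n(x)=(e^x-1)^{-1}$ and $N_{\rm sat}=\sum_{k\ge1}n(\beta\lambda_k)$. If $[g\beta\mu_H'(0)]^{1/2}(N-N_{\rm sat})\to r\in(0,\infty)$, then (\ref{main}) holds with $F(s)$ replaced by $F(0)/\Sigma(r)$. Here $\Sigma(r)$ is the variance of the density proportional to $e^{-(y-a)^2/2}$ on $y>0$, with $a$ chosen to make the mean equal to $r$. It tends to 0 as $r\to0$ and to 1 as $r\to\infty$.

The two terms in $F$ have a simple meaning. Cooling depletes the thermal cloud, which lowers $C$. It also expands the condensate and makes it more compressible, which raises $C$. For $\kappa>\kappa_c$ the second effect wins over some range of temperature.

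We first collect three elementary estimates. Constants implied by $O$, $\lesssim$ and $\asymp$ are independent of $N$, $T$ and $\mu$ in the ranges stated. For the oscillator,
\begin{equation}
\begin{gathered}
\lambda^3/6\le\#\{k:\lambda_k\le\lambda\}\le(\lambda+\textstyle\sum_i\omega_i)^3/6,\\
t^{-3}\le\Tr e^{-th}\lesssim1+t^{-3},\qquad e^{-th}(x,x)\lesssim1+t^{-3/2}.
\end{gathered}\label{osc}
\end{equation}
Hence, for $T\ge1$ and fixed $p$, we have $N_{\rm sat}=\zeta(3)T^3+O(T^2)$ and
\begin{equation}
\sum_k(1+x_k)^pn(x_k)[1+n(x_k)]\lesssim T^3\quad\mbox{if }x_k\gtrsim\beta(1+\lambda_k).\label{sum}
\end{equation}
Next, take a quasi-free state with density matrix $\gamma$ and density $\rho_\gamma$, and displace it by a real coherent amplitude $\psi$. This leaves its entropy unchanged. Wick's theorem, applied to each Fourier component of $\hat\rho$, gives
\begin{equation}
\av{\|\hat\rho-f\|_v^2}\le\|\rho_\gamma+\psi^2-f\|_v^2+v(0)\left[\Tr\gamma(1+\gamma)+\|\psi\|_2^2(1+2\|\gamma\|)\right].\label{wick}
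\end{equation}
These will be our trial states in the Gibbs variational principle. Finally, let $L(\epsilon)=-\ln(1-e^{-\beta\epsilon})$. For bounded $B$,
\begin{equation}
|\Tr[L(A+B)-L(A)-L'(A)B]|\le\|B\|^2\sup_{0\le t\le1}\Tr L''(A+tB).\label{taylor}
\end{equation}
Indeed, in an eigenbasis of $A+tB$ with eigenvalues $a_k$, the second derivative of the trace is $\sum_{k,l}|B_{kl}|^2[L'(a_k)-L'(a_l)]/(a_k-a_l)$. Each quotient lies between 0 and $L''(a_k)+L''(a_l)$. This uses only that $L''$ is positive and non-increasing.

We begin the proof with the normal phase. The label id refers to $g=0$. For $\mu<0$ and $v\ge0$ the Feynman-Kac formula gives $0\le\gamma_1(x,y)\le\gamma_\id(x,y)$ \cite{Ginibre}, so that $\av{\hat N}\le N_\id(\mu)$. Suppose that $\mu\le-1$ and $N\le N_\id(\mu)\le2N$, without yet imposing $\av{\hat N}=N$. The series in $z=e^{\beta\mu}$ and (\ref{osc}) give $zT^3\le N_\id\lesssim zT^3$, whence $T\gtrsim N^{1/3}$ and $|\beta\mu|\gtrsim N^{-1/3}$. They also show that the ideal variances of $\beta H$ and $\hat N$ are $O(N)$, and that the ideal density $\rho$ is $O(zT^{3/2})$. Thus $\Phi=gv*\rho$ obeys $\beta\|\Phi\|_\infty\lesssim N^{-2/3}$.

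Let a tilde denote parameters with $|\tilde\beta/\beta-1|$ and $|\tilde\beta\tilde\mu-\beta\mu|$ at most $N^{-1/2}$. The ideal trial state bounds $\tilde q$ from below. The inequality $H\ge d\Gamma(h+\Phi)-\frac12g\|\rho\|_v^2$ and (\ref{taylor}) bound it from above:
\[
-\tfrac12\tilde\beta g\|\tilde\rho\|_v^2-O(\beta gN)\le\tilde q-\tilde q_\id\le\tilde\beta g\left[\tfrac12\|\rho\|_v^2-(\rho,\tilde\rho)\right]+O(N^{-1/3}).
\]
Since $\|\tilde\rho-\rho\|_1\lesssim N^{1/2}$, both sides equal $-\frac12\beta g\|\rho\|_v^2+O(N^{-1/6})$. The moment generating function of $N^{-1/2}(\beta H,\hat N)$, centred at the ideal means, therefore agrees with the ideal one up to $o(1)$ on $[-1,1]^2$. By Vitali's theorem the means of $(\beta H,\hat N)$ agree up to $o(N^{1/2})$, and the covariances up to $o(N)$.

Now impose $\av{\hat N}=N$. Since $\av{\hat N}$ increases with $\mu$, the last result forces $N_\id(\min(\mu,-1))\le2N$. In particular $\mu\ge-1$ implies $T\lesssim N^{1/3}$. If $\mu\le-1$, taking $\lambda=2$ in (\ref{C}) gives
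\begin{equation}
C\le T^3\sum_{j\ge1}z^j\Big(\frac{12}{j^4}-\frac{12}{j^3}+\frac4{j^2}\Big)+o(N)\le[4\zeta(2)+o(1)]N.\label{normal}
\end{equation}
This is well below the peak, since $4\zeta(2)<7$ and $c_*>10$.

We also need an upper bound on $\mu$. For large $\mu$, use the trial state with $\gamma=n(\beta(h+1))$ and a Gaussian $\psi$ of width $c_1\mu^{1/2}$, normalized to $\|\psi\|_2^2=c_2\mu^{5/2}/g$. If $c_1$ and then $c_2$ are chosen small,
\[
\av{\psi|h-\mu|\psi}+\tfrac12g\|\psi^2\|_v^2\le-\tfrac13\mu\|\psi\|_2^2 .
\]
The remaining interaction terms are $O(N^{2/3}+N^{-1/3}\|\psi\|_2^2)$. Hence
\[
Tq(\mu)\ge Tq_\id(-1)+(\mu+1)N_\id(-1)+\tfrac14\mu\|\psi\|_2^2 .
\]
On the other hand, convexity and $q\le q_\id$ give $Tq(\mu)\le Tq_\id(-1)+(\mu+1)N$. As $N_\id(-1)\ge\zeta(3)T^3-\zeta(2)T^2$, there is a constant $\mu_1$ such that
\begin{equation}
s\gtrsim\mu^{5/2}\quad\mbox{if }\mu\ge\mu_1.\label{mubound}
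\end{equation}
Since $s\le N^{1/6}$, we always have $\mu\lesssim N^{1/15}$.

We now come to the condensed phase, and release the constraint on $\av{\hat N}$ until the end of the proof. Assume that
\begin{equation}
N^{1/7}\lesssim T\lesssim N^{1/3},\qquad M\equiv1+|\mu|\lesssim N^{1/15}.\label{range}
\end{equation}
As in Ref.~\cite{DS}, we compare the gas with a self-consistent ideal gas,
\[
\gamma=n(\beta A),\qquad A=h+\Phi-\mu>0,\qquad\Phi=gv*\rho\ge0,\qquad\rho=\rho_\gamma .
\]
A solution is obtained by minimizing over ${\cal H}$ the strongly convex function $\frac12\beta g\|f\|_v^2+\Tr L(h+gv*f-\mu)$, which diverges at the boundary of its open domain. Exactly,
\begin{equation}
K=d\Gamma(A)+Q-\tfrac12g\|\rho\|_v^2,\qquad Q=\tfrac12g\|\hat\rho-\rho\|_v^2\ge0.\label{split}
\end{equation}
Let $\epsilon_0<\epsilon_1\le\cdots$ and $u_k$ be the eigenvalues and real eigenfunctions of $A$. Put $n_k=n(\beta\epsilon_k)$ and $N_H=\sum_kn_k$. We make no assumption about the gap $\epsilon_1-\epsilon_0$ when $M$ is large.

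Call a mode low ($<$) if $\epsilon_k<M$, and high ($>$) otherwise. Since $\epsilon_k\ge\lambda_k-\mu$, there are $D\lesssim M^3$ low modes. The high modes obey $\epsilon_k\ge(1+\lambda_k)/2$, so (\ref{sum}) applies to them. Also $\gamma_>\le n(\beta(h+\Phi+1)/2)$, so the Feynman-Kac formula and (\ref{osc}) give $\|\rho_>\|_\infty\lesssim T^{3/2}$.

To bound $N_<=\int\rho_<$, choose a ball of radius $O(M^{1/2})$ outside which the potential in $h-\mu$ exceeds $M$. Let $N_b$ be the mass of $\rho_<$ in this ball. Covering the ball with small cubes shows that $(\rho_<,\rho)\gtrsim M^{-3/2}N_b^2$. Therefore, for some $c>0$,
\[
DT\ge\Tr A\gamma_<\ge MN_<-O(MN_b)+cgM^{-3/2}N_b^2 .
\]
Minimizing over $N_b$, we find
\begin{equation}
gN_<\lesssim M^{5/2},\qquad N_H\lesssim N,\qquad\|\Phi\|_\infty\lesssim M^{5/2},\qquad\|\Phi\|_1\lesssim N^{1/6}.\label{apriori}
\end{equation}

We will obtain second moments from first moments in slightly perturbed Gibbs states, an idea used in a different form in Refs.~\cite{LNR,DNN}. Let $\tilde\beta=(1+t)\beta$ and $\tilde A=A+\eta$, with $|t|\le\frac12$ and $0\le\eta\le1$. Write $\av\cdot_\sim$ for the Gibbs state of $d\Gamma(\tilde A)+Q$ at $\tilde\beta$, $\tilde Z$ for its partition function and $\tilde\gamma_1$ for its density matrix. Put $\tilde\gamma=n(\tilde\beta\tilde A)$, $x_k=\tilde\beta(\epsilon_k+\eta)$ and $\tilde n_k=n(x_k)$, and evaluate $L$ at $\tilde\beta$.

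As a trial state take $\tilde\gamma_>$ displaced by $\psi=\rho_<^{1/2}$. The Hoffmann-Ostenhof inequality $\|\nabla\psi\|_2^2\le\Tr(-\nabla^2\gamma_<)$ \cite{HO} gives $\av{\psi|A|\psi}\le DT$. The low modes contribute $O(D\ln N)$ to $\Tr L(\tilde A)$, because $n_k\lesssim N$. Also $\|\tilde\rho_>-\rho_>\|_1\lesssim(|t|+\beta\eta)T^3$. With (\ref{wick}) and (\ref{apriori}) this yields
\begin{equation}
0\le\Tr L(\tilde A)-\ln\tilde Z\lesssim E_0+T^3t^2+\beta\eta N_<+gT^3\eta^2,\qquad E_0=M^3\ln N.\label{deficit}
\end{equation}
We need two cases, in each of which the difference is bounded by a number $E\lesssim N^{1/4}$:
\[
\begin{array}{lll}
\mbox{(I)}&\eta=0,\ \ |t|\le(E_0/T^3)^{1/2},&E\asymp E_0;\\[2pt]
\mbox{(II)}&M=O(1),\ \ T\asymp N^{1/3},\ \ t=0,\ \ \eta\le(gT)^{1/2},&E\asymp N^{1/4}.
\end{array}
\]
Using at $\mu$ the trial state built for $\mu+1$ gives $\ln\av{e^{\beta\hat N}}=q(\mu+1)-q(\mu)\lesssim\beta N+E_0$. Hence $\av{\hat N^2}\lesssim N^2$ throughout (\ref{range}), and so also in the perturbed states.

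For a one-particle operator $B<\tilde A$, the variational principle for $d\Gamma(\tilde A-B)$ and (\ref{deficit}) give
\[
\tilde\beta\av Q_\sim+\tilde\beta\Tr B\tilde\gamma_1\le E+\Tr[L(\tilde A-B)-L(\tilde A)].
\]
Let $p_k=\av{u_k|\tilde\gamma_1|u_k}$, and let $I$ be the set of high modes with $x_k\le4\ln N$. First take $B=\tilde A/2$ on the modes outside $I$, and $B=0$ on $I$. The last trace is then $\sum_{k\notin I}\ln(1+e^{-x_k/2})\lesssim D+1$. Next take $B$ supported on the high modes, with norm $T(E/N)^{1/2}=o(1)$, and use (\ref{taylor}). The results are
\begin{equation}
\beta\av Q_\sim+\sum_{k\notin I}x_k(p_k+\tilde n_k)\lesssim E,\qquad
\Tr|P_>(\tilde\gamma_1-\tilde\gamma)P_>|\lesssim(EN)^{1/2},\label{rough}
\end{equation}
where $P_>$ projects on the high modes.

The second of these bounds is too weak for our purpose, and the main step of the proof is to improve it. Put $\hat\Phi=gv*\hat\rho$ and $\varphi=\hat\Phi-\Phi$. Let $a_k$ annihilate $u_k$, and let $P_k$ project on it. Adding a particle at $x$ changes $Q$ by $\varphi(x)+\frac12gv(0)$. Therefore
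\[
w_k\equiv\av{a_k^\dagger[a_k,Q]}_\sim=\Big\langle\sum_iP_{k,i}\,[\varphi(x_i)-\tfrac12gv(0)]\Big\rangle_\sim,
\]
and $\av{a_k[Q,a_k^\dagger]}_\sim=w_k+d_k$, where
\[
d_k=\int u_k^2\,[\av\varphi_\sim+\tfrac12gv(0)]+g\iint u_k(x)v(x-y)\tilde\gamma_1(x,y)u_k(y).
\]
Expanding in energy eigenstates shows that these numbers are real. Jensen's inequality applied to the same expansion gives the energy-entropy balance inequalities \cite{EEB}
\[
\frac{\tilde\beta w_k}{p_k}\le\theta_k\le\frac{\tilde\beta(w_k+d_k)}{p_k+1},\qquad\theta_k\equiv\ln(1+1/p_k)-x_k .
\]
We have $p_k-\tilde n_k=p_k(\tilde n_k+1)(1-e^{\theta_k})$ and $\tilde n_k-p_k=\tilde n_k(p_k+1)(1-e^{-\theta_k})$. Using $1-e^\theta\le-\theta$ in each, we obtain
\begin{equation}
x_k|p_k-\tilde n_k|\le\tilde\beta\left[(1+x_k)|w_k|+x_k\tilde n_k|d_k|\right].\label{mode}
\end{equation}

To sum this over $I$, let $S=\sum_{k\in I}{\rm sgn}(w_k)P_k$. By the Schwarz inequality,
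\begin{equation}
\sum_{k\in I}|w_k|\le O(gN)+\Big\langle\sum_iS_i\hat\Phi(x_i)S_i\Big\rangle_\sim^{1/2}\Big\langle\sum_i\frac{\varphi(x_i)^2}{\hat\Phi(x_i)}\Big\rangle_\sim^{1/2}.\label{schwarz}
\end{equation}
The last sum is at most $2Q$ in every configuration. To see this, call it $\Omega$ and put $c_i=\varphi(x_i)/\hat\Phi(x_i)$. Since $v\ge0$,
\[
\Omega^2=g^2\Big(\sum_ic_i\delta_{x_i},\hat\rho-\rho\Big)^2\le2Q\sum_{i,j}c_ic_j\,gv(x_i-x_j)\le2Q\sum_ic_i^2\hat\Phi(x_i)=2Q\Omega.
\]
For the other factor use $\hat\Phi\le\Phi+J$, where $J=(2gv(0)Q)^{1/2}$. Deleting particle $i$ changes $J$ by at most $gv(0)$, so $S_iJS_i\le J+2gv(0)$. By (\ref{apriori}) and (\ref{rough}),
\begin{align*}
\av{\hat N(J+2gv(0))}_\sim&\lesssim N(gTE)^{1/2}\lesssim N^{3/4}E^{1/2},\\
\Tr S\Phi S\tilde\gamma_1&\lesssim\|\Phi\|_1\|\tilde\rho_>\|_\infty+\|\Phi\|_\infty(EN)^{1/2}\lesssim N^{2/3}E^{1/2}.
\end{align*}
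Thus (\ref{schwarz}) is $O(T^{1/2}N^{3/8}E^{3/4})$.

The exchange terms in $d_k$ are non-negative, and their sum is $gv(0)\av{\hat N}_\sim$. For these we use $x_k\tilde n_k\le1$. For the direct terms we use $x_k\le4\ln N$, $\|\tilde\rho_>\|_2\lesssim T^{9/4}$ and $\|\varphi\|_2^2\le2g\|v\|_1Q$. This gives
\[
\sum_{k\in I}x_k\tilde n_k|d_k|\lesssim[gN+T^{9/4}(gTE)^{1/2}]\ln N,
\]
which is smaller than our bound for the $w_k$ terms. Combining (\ref{split}), (\ref{rough}) and (\ref{mode}), we arrive at
\begin{equation}
\beta\av K_\sim+\tfrac12\beta g\|\rho\|_v^2=\sum_>\beta\epsilon_k\tilde n_k+O(\delta),\qquad\delta=T^{-1/2}N^{3/8}E^{3/4}\ln N.\label{energy}
\end{equation}

An error term cannot in general be differentiated, but here analyticity allows it at the cost of logarithms. Suppose that $X$ and $Y$ are random variables with $\av{X^2}\le N^2$ and $\av{e^{|Y|}}=O(1)$, and that $\delta\ge1$. Then
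\begin{equation}
\frac{\av{Xe^{-\tau Y}}}{\av{e^{-\tau Y}}}=\alpha_0-\alpha_1\tau+O(\delta)\ \mbox{ on }[0,1]
\ \Longrightarrow\ \Cov(X,Y)=\alpha_1+O(\delta\ln^2N).\label{markov}
\end{equation}
Indeed, the ratio is analytic and $O(N)$ in a disc $|\tau|\le2\tau_0\le1$ of fixed radius. A Taylor polynomial of degree $p=O(\ln N)$ approximates it to within 1 on $[0,\tau_0]$. Subtract $\alpha_0-\alpha_1\tau$ from this polynomial, and apply Markov's inequality $|P'(0)|\le(2p^2/\tau_0)\max_{[0,\tau_0]}|P|$.

Take $X=\beta K+\frac12\beta g\|\rho\|_v^2-\sum_k\beta\epsilon_kn_k$. By (\ref{deficit}) and (\ref{sum}), $\ln\av{e^{-tX}}\lesssim E_0$ in case (I). Jensen's inequality then gives $\av{e^{|Y|}}=O(1)$ for $Y=(T^3E_0)^{-1/2}X$. For $0\le t\le(T^3E_0)^{-1/2}$ the sum in (\ref{energy}) is linear in $t$ up to $O(1)$, so (\ref{markov}) yields
\[
\beta^2\Var K=\sum_>(\beta\epsilon_k)^2n_k(1+n_k)+O(TN^{3/8}E_0^{5/4}\ln^3N).
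\]
We have $\lambda_k-M\le\epsilon_k\le\lambda_k+O(M^{5/2})$, and $x^2n(x)[1+n(x)]$ decreases from the value 1. Summation by parts with (\ref{osc}) therefore evaluates the sum as $12\zeta(4)T^3+O(M^{5/2}T^2)$. Since $M^{5/4}\lesssim N^{1/12}$,
\begin{equation}
\beta^2\Var K=12\zeta(4)T^3+O(M^{5/2}N^{19/24}\ln^5N)\label{varK}
\end{equation}
throughout (\ref{range}).

Lower temperatures $T\le N^{1/7}$, with $M$ as in (\ref{range}), are simpler. Let $K_0$ be the lowest eigenvalue of $K$, and let $T_1=2N^{1/7}$. Then $\av{e^{\beta(K-K_0)/2}}\le\Tr e^{-(K-K_0)/T_1}$. Use (\ref{split}) at temperature $T_1$, and bound $K_0$ by the energy of the trial state in (\ref{deficit}). The logarithm of the trace is then $O(T_1^3+E_0)=O(N^{3/7})$, so that
\begin{equation}
C\le\beta^2\Var K\lesssim N^{6/7}\qquad(T\le N^{1/7}).\label{cold}
\end{equation}

It remains to find the fluctuations of $\hat N$, which are needed only for bounded $\mu$ and $T\asymp N^{1/3}$. Put $\sigma=(g\beta)^{1/2}\asymp N^{-7/12}$, and from now on let $Y=\sigma(\hat N-N_H)$. Passing to a subsequence, assume that $gn_0\to m<\infty$ and $\sigma n_0\to y_0\in[0,\infty]$.

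The potentials $\Phi$ are now uniformly bounded. As $h$ has compact resolvent, weak-$*$ convergence of $\Phi$ implies norm resolvent convergence of $h+\Phi$, and every limit has a simple ground state. Hence $\epsilon_1-\epsilon_0\gtrsim1$, and (\ref{sum}) applies to all $k\ge1$. It follows that
\begin{equation}
\|\Phi-gn_0\,v*u_0^2\|_\infty\lesssim N^{-1/3},\qquad N_H=n_0+\zeta(3)T^3+O(T^2).\label{NH}
\end{equation}
By uniqueness of the Hartree solution, $u_0\to\phi_m$ in $L^2$, and the reduced resolvent $G$ of $A$ tends to $G_m$ in norm. We claim that $\av{e^{|Y|}}=O(1)$, that $\av{Y^2}\to0$ if $y_0=0$, and that for $y_0>0$ the law of $Y$ converges, together with its moments, to the density proportional to
\begin{equation}
\exp\left[-y/y_0-\tfrac12\mu_H'(m)y^2\right],\qquad y>-y_0.\label{law}
\end{equation}
Truncated Gaussians of this kind describe the condensate of the homogeneous gas in Ref.~\cite{DNN}.

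Let $Z_\nu(V)$ be the $\nu$-particle partition function of $d\Gamma(A+V)$. By the Feynman-Kac formula, the probability that $\hat N=\nu$ is proportional to $Z_\nu(0)R_\nu$, where
\[
R_\nu=\mathbb E_\nu e^{-\Theta/2},\qquad\Theta=\int_0^1\|\xi_\tau\|_v^2\,d\tau,\qquad\xi_\tau=\sigma(\hat\rho_{\beta\tau}-\rho).
\]
Here $\mathbb E_\nu$ is the normalized path average for $\nu$ bosons with one-particle Hamiltonian $A$, and $\hat\rho_{\beta\tau}$ is their density at imaginary time $\beta\tau$.

If $y_0=0$, then $\sigma^2\Tr\gamma(1+\gamma)\to0$. By (\ref{wick}) and Jensen's inequality, the mean of $R_\nu\le1$ in the reference gas tends to 1. The law of $\hat N$ is therefore at most $1+o(1)$ times the reference law, under which the mean of $\cosh Y-1$ tends to zero. This proves the claim in that case.

Suppose that $y_0>0$, and write $y=\sigma(\nu-N_H)$. Let $\epsilon_k^V$ be the eigenvalues of $A+V$. Eliminating the ground state occupation gives $Z_\nu(V)=\pi_\nu(V)W_\nu(V)$, with
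\[
\ln W_\nu(V)=-\beta\nu\epsilon_0^V+\sum_{k\ge1}L(\epsilon_k^V-\epsilon_0^V).
\]
Here $\pi_\nu(V)$ is the probability that $\sum_{k\ge1}\nu_k\le\nu$ for independent geometric variables $\nu_k$ with means $n(\beta(\epsilon_k^V-\epsilon_0^V))$. Call these means $\bar n_k$ when $V=0$. Since $\beta\epsilon_0\le1/n_0$,
\begin{equation}
\bar n_k\ge n_k,\qquad\sum_{k\ge1}(\bar n_k-n_k)\lesssim N/n_0=o(1/\sigma).\label{bar}
\end{equation}
Take $V=(gT)^{1/2}v*f$ with $f\in{\cal H}$ fixed. The sum of the $\nu_k$ has mean $N_H-n_0+o(1/\sigma)$ and variance $O(N)=o(\sigma^{-2})$. So $\pi_\nu(V)$ tends to 1 if $y$ has a limit above $-y_0$, and to 0 if it has a limit below $-y_0$.

Perturbation theory gives $\Delta\equiv\epsilon_0^V-\epsilon_0=V_{00}-\av{Vu_0|G|Vu_0}+O(\|V\|_\infty^3)$. We apply (\ref{taylor}) to $A-\epsilon_0$ with $B=V-\Delta$, after continuing $L$ quadratically below half the gap. The remainder is $O(gT^2)=o(1)$, and the $k=0$ term is $O(gT)$. With (\ref{bar}) we get
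\begin{align}
\beta\!\int\! V\rho+\ln\frac{W_\nu(V)}{W_\nu(0)}&=\beta n_0(V_{00}-\Delta)-\beta(\nu-N_H)\Delta+o(1)\nonumber\\
&=\tfrac12m(f,\chi_mf)-y[(f,\phi_m^2)+o(1)]+o(1),\label{laplace}
\end{align}
uniformly in $\nu$. The time average $\bar\xi=\int_0^1\xi_\tau d\tau$ satisfies
\[
\mathbb E_\nu e^{-(f,\bar\xi)}=e^{\beta\int V\rho}Z_\nu(V)/Z_\nu(0).
\]
For $y>-y_0$, its finite-dimensional distributions and their moments therefore converge to those of a Gaussian with mean $y\phi_m^2$ and covariance $m\chi_m$.

We must check that $\Theta$ contains nothing more than this Gaussian part. Put $c_{kl}=\sum_j\av{u_k|v*f_j|u_l}^2$, a symmetric matrix with row sums $v(0)$. In terms of the canonical occupation numbers $\nu_k$,
\[
\mathbb E_\nu\Theta=\sigma^2\,\mathbb E\Big[\Big\|(\nu-N_H)u_0^2+\sum_{k\ge1}(\nu_k-n_k)(u_k^2-u_0^2)\Big\|_v^2+\sum_{k\ne l}c_{kl}\nu_k(\nu_l+1)\Big].
\]
The $\nu_k$ with $k\ge1$ are the geometric variables above, conditioned on an event of probability $\pi_\nu(0)\to1$. For an upper bound we may replace $\nu_0=\nu-\sum_{k\ge1}\nu_k$ by its modulus and drop the conditioning, at the cost of a factor $1+o(1)$.

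The first term then tends to $y^2\|\phi_m^2\|_v^2$, by (\ref{bar}) and (\ref{sum}). The terms with $k,l\ge1$ are at most $\sigma^2v(0)\sum_k\bar n_k(1+\bar n_k)=o(1)$. In the remaining terms, $\nu_0-n_0$ has root mean square $O(1/\sigma)$ and $\bar n_k\le T/(\epsilon_k-\epsilon_0)$. They are therefore at most
\[
2gn_0\sum_{k\ge1}\frac{c_{0k}}{\epsilon_k-\epsilon_0}+O(\sigma T+\sigma^2N)=m\Tr\chi_m+o(1).
\]
Now $\Theta\ge\Theta_p\equiv\sum_{j\le p}(f_j,\bar\xi)^2$, and we have just shown that $\limsup_N\mathbb E_\nu(\Theta-\Theta_p)$ tends to zero as $p\to\infty$. The limit of $R_\nu$ is thus a Gaussian integral, and by (\ref{muH})
\[
R_\nu\to\det(1+m\chi_m)^{-1/2}\exp[-\tfrac12\mu_H'(m)y^2].
\]
Since $W_\nu(0)\propto e^{-\beta\epsilon_0y/\sigma}$ and $\beta\epsilon_0/\sigma\to1/y_0$, the weights converge pointwise to (\ref{law}).

To control the tails, use $\Theta/2\ge(f,\bar\xi)-\frac12\|f\|_v^2$, $\pi_\nu(V)\le1$ and (\ref{laplace}), with $f$ a large positive or negative multiple of $\phi_m^2$. This bounds the weights by $O(e^{-2|y|})$ for all $\nu$, and dominated convergence proves the claim. Restricting a Gaussian to a half-line reduces its variance, so
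\begin{equation}
\lim\Var Y\le1/\mu_H'(m),\quad\mbox{with equality if }y_0=\infty.\label{varY}
\end{equation}

We can now apply (\ref{markov}) with this $Y$, using case (II) of (\ref{energy}) with $\eta=\tau(gT)^{1/2}$. The sum in (\ref{energy}) is linear in $\tau$ up to $O(\sigma^2T^3)$, and $\delta\asymp N^{19/48}\ln N$. Hence
\begin{equation}
\beta\Cov(K,\hat N)=\sum_>\beta\epsilon_kn_k(1+n_k)+O(N^{47/48}\ln^3N)=3\zeta(3)T^3+o(N).\label{cov}
\end{equation}

We finally restore $\av{\hat N}=N$ and deduce (A)--(E). It is enough to argue along subsequences. If $\mu$ is bounded and $T\asymp N^{1/3}$, then $\av Y=O(1)$ and (\ref{NH}) give $\kappa s\to m\ge0$. Inserting (\ref{varK}) and (\ref{cov}) in (\ref{C}),
\begin{equation}
\frac{c_*N-C}{c_*N^{5/6}}=s+\frac{b\kappa+o(1)}{\Var Y}+o(1).\label{final}
\end{equation}
If $s$ has a finite positive limit, then $\mu$ is bounded above by (\ref{mubound}). Also $\mu>-1$, because $N_\id(-1)\le N_{\rm sat}+T<N$. Then $m>0$ and $y_0=\infty$, so (\ref{varY}) and (\ref{final}) prove (B).

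Consider any sequence of temperatures with $C\ge c_*N-O(N^{5/6})$. By (\ref{normal}) we have $\mu>-1$, and by (\ref{cold}) we have $T>N^{1/7}$, so (\ref{range}) holds. The bound $C\le\beta^2\Var K$ and (\ref{varK}) give $s\le O(1)+o(M^{5/2})$. Comparison with (\ref{mubound}) shows that $\mu$ and $s$ are bounded above. Therefore (\ref{final}) applies, and by (\ref{varY}) the lower limit of its left side is at least $F(\lim s)$. Together with (B) and the continuity of $C$ and $F$, this proves (C).

For (A), suppose first that $\mu\le-1$. Then $N_0\le\|\gamma_\id\|\lesssim zT\lesssim N^{1/3}$, and $N\le N_{\rm sat}+T$ gives $s\le O(N^{-1/6})$. Otherwise $\mu$ is bounded, and we use (\ref{rough}) with $t=\eta=0$ together with the gap. The block of $\gamma_1$ orthogonal to $u_0$ has trace $\zeta(3)T^3+O(N^{2/3})$ and norm $O((N\ln N)^{1/2})$. Hence $N_0=sN^{5/6}+O(N^{2/3})$, which proves (A) since $N_0\ge0$.

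Statement (D) follows from (A), (C) and the identity
\[
F(s)-F(0)=s\left[1-b\kappa^2\,\frac{\mu_H'(0)-\mu_H'(\kappa s)}{\kappa s}\right].
\]
For $\kappa<\kappa_c$ the only minimizer of $F$ is $s=0$. For $\kappa>\kappa_c$ the minimizers form a compact subset of $(0,\infty)$.

In (E) we have $s\to0$, and $\mu$ is bounded as in the proof of (B), so $m=0$. Since $|\epsilon_k-\epsilon_0-\lambda_k|\le\|\Phi\|_\infty$, (\ref{NH}) gives $\sum_{k\ge1}\bar n_k=N_{\rm sat}+o(n_0)+O(N^{1/3})$. The case $y_0=0$ would then give $r\le0$, and $y_0=\infty$ would give $r=\infty$. Hence $0<y_0<\infty$, and by (\ref{bar}) the mean of $\mu_H'(0)^{1/2}(Y+y_0)$ tends to $r$. By (\ref{law}), $\Var Y\to\Sigma(r)/\mu_H'(0)$, and (\ref{final}) completes the proof.

The bound on $\kappa_c$ can be evaluated in closed form. Take an isotropic trap and $v(x)=4\pi(2\pi\ell^2)^{-3/2}e^{-x^2/2\ell^2}$, so that $g$ is the Born scattering length $a$ in units of the oscillator length $a_{\rm ho}$. Then $\mu_H'(0)=(2/\pi)^{1/2}(1+\ell^2)^{-3/2}$. With $w=v*\phi_0^2$ and $\alpha=(2+2\ell^2)^{-1}$, Mehler's formula gives
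\[
\av{w\phi_0|e^{-th}|w\phi_0}=\mu_H'(0)^2(1-\alpha^2e^{-2t})^{-3/2}.
\]
Subtracting the value at $t=\infty$ and integrating over $t$, we find from (\ref{muH})
\begin{equation}
-\mu_H''(0)=\frac{12}{\pi(1+\ell^2)^3}\left[\frac1{\sqrt{1-\alpha^2}}-1-\ln\frac{1+\sqrt{1-\alpha^2}}2\right].
\end{equation}
As $\ell\to0$ this tends to $0.856$, which is six times the known second order three-body coefficient for contact forces \cite{Johnson}. Since $b\simeq0.886$, the bound on $\kappa_c$ tends to $1.149$. For all sufficiently short ranges, the maximum has therefore left the transition when
\begin{equation}
\kappa=N^{5/6}a/a_{\rm ho}>1.15 .
\end{equation}
For the sodium parameters of Ref.~\cite{KT}, namely $N=5\times10^5$ and $\omega/2\pi=416$ Hz, the value $a\simeq2.8$ nm gives $\kappa\simeq150$. This suggests that the experiment was far above threshold. The comparison is only indicative, because our result is asymptotic at fixed $\kappa$ and concerns bounded potentials of fixed range.

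In conclusion, we have found the height and position of the global specific heat maximum of a weakly interacting trapped Bose gas. The criterion of Ref.~\cite{KT} remains correct at leading order, but above a threshold coupling its relative error is of order $N^{-1/6}$. This is larger than the finite-size shift, of order $N^{-1/3}$, and than the mean-field shift of Ref.~\cite{GPS}, which is of order $N^{-2/3}$ here. By (E), the steep side of the peak stays within a relative distance of order $N^{-5/12}$ of the temperature at which $N=N_{\rm sat}$, and is therefore the better marker of BEC. We have not shown that the bound $\kappa_c\le|b\mu_H''(0)|^{-1/2}$ is an equality. It would also be of interest to extend the proof to the canonical ensemble and to hard-core potentials.

\begin{thebibliography}{99}
\bibitem{Ensher}
J.~R.~Ensher, D.~S.~Jin, M.~R.~Matthews, C.~E.~Wieman, and E.~A.~Cornell, Phys. Rev. Lett. {\bf 77}, 4984 (1996).
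\bibitem{expts}
M.~H.~Anderson {\em et al.}, Science {\bf 269}, 198 (1995); C.~C.~Bradley {\em et al.}, Phys. Rev. Lett. {\bf 75}, 1687 (1995); K.~B.~Davis {\em et al.}, Phys. Rev. Lett. {\bf 75}, 3969 (1995).
\bibitem{KT}
K.~Kirsten and D.~J.~Toms, {\em Bose-Einstein condensation of atomic gases in a harmonic oscillator confining potential trap}, arXiv preprint (April 1996); see also Phys. Rev. A {\bf 54}, 4188 (1996).
\bibitem{shift}
S.~Grossmann and M.~Holthaus, Phys. Lett. A {\bf 208}, 188 (1995); W.~Ketterle and N.~J.~van Druten, Phys. Rev. A {\bf 54}, 656 (1996); H.~Haugerud, T.~Haugset, and F.~Ravndal, Phys. Lett. A {\bf 225}, 18 (1997).
\bibitem{TKK}
S.~V.~Tarasov, Vl.~V.~Kocharovsky, and V.~V.~Kocharovsky, J. Stat. Phys. {\bf 161}, 942 (2015).
\bibitem{Noronha}
J.~M.~B.~Noronha, Phys. Lett. A {\bf 380}, 485 (2016).
\bibitem{GPS}
S.~Giorgini, L.~P.~Pitaevskii, and S.~Stringari, Phys. Rev. A {\bf 54}, R4633 (1996); J. Low Temp. Phys. {\bf 109}, 309 (1997).
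\bibitem{SPG}
J.~S.~Soares, A.~Pelster, and A.~Gammal, arXiv:2606.12208.
\bibitem{DSY}
A.~Deuchert, R.~Seiringer, and J.~Yngvason, Commun. Math. Phys. {\bf 368}, 723 (2019).
\bibitem{DS}
A.~Deuchert and R.~Seiringer, J. Funct. Anal. {\bf 281}, 109096 (2021).
\bibitem{DNN}
A.~Deuchert, P.~T.~Nam, and M.~Napi\'orkowski, arXiv:2501.19396.
\bibitem{Ginibre}
J.~Ginibre, J. Math. Phys. {\bf 6}, 238 (1965); O.~Bratteli and D.~W.~Robinson, {\em Operator Algebras and Quantum Statistical Mechanics 2} (Springer, Berlin, 1997), Sec.~6.3.
\bibitem{LNR}
M.~Lewin, P.~T.~Nam, and N.~Rougerie, Invent. Math. {\bf 224}, 315 (2021).
\bibitem{HO}
M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, Phys. Rev. A {\bf 16}, 1782 (1977).
\bibitem{EEB}
G.~Roepstorff, Commun. Math. Phys. {\bf 46}, 253 (1976); M.~Fannes and A.~Verbeure, Commun. Math. Phys. {\bf 55}, 125 (1977).
\bibitem{Johnson}
P.~R.~Johnson, E.~Tiesinga, J.~V.~Porto, and C.~J.~Williams, New J. Phys. {\bf 11}, 093022 (2009).
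\end{thebibliography}
\end{document}
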